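\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[totalwidth=158mm, totalheight=245mm]{geometry}

\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sph}{\hat{\mathbb{C}}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{main-theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[lemma]{Example}

\title{\Large Peano Model for Planar Compacta and the Graph $K_{3,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every compactum $K\subset\Sph$ has a finest monotone decomposition whose quotient
is a Peano space; its elements are the \emph{atoms} of $K$. Luo, Yang and Yao proved
that a non-constant rational function $f$ sends each atom of $f^{-1}(K)$ onto an atom
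of $K$. We give a short proof of this theorem, which also yields the existence of the
atoms. The proof rests on one class of Hausdorff limits, defined without reference to
the plane, and the only theorem of plane topology in it is that $K_{3,3}$ is not
planar. The same argument applies to every finite-to-one open surjection between
compacta on closed surfaces.
\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction and the Main Theorems}

Throughout, a \emph{compactum} is a non-empty compact metric space, a \emph{continuum}
is a connected compactum, and all maps are continuous. A compactum is a \emph{Peano
space} if its components are locally connected and, for each $\epsilon>0$, only finitely
many of them have diameter greater than $\epsilon$. A \emph{monotone decomposition} of a
compactum $K$ is the partition into the classes of a closed equivalence relation whose
classes are all connected. Suppose that one of the monotone decompositions of $K$ with
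Peano quotient refines all the others. It is then called the \emph{core decomposition}
of $K$ and is written $\Dc_K^{PS}$. Its elements are the \emph{atoms} of $K$, and its
quotient space is the \emph{Peano model} of $K$.

Models of this kind were constructed by Blokh, Curry and Oversteegen \cite{BCO11,BCO13}
for unshielded planar compacta, and were shown to be compatible with polynomial dynamics.
Curry \cite[Question 5.4]{Curry10} asked for an analogue that suits rational Julia sets.
Loridant, Luo and Yang \cite{LLY} proved that $\Dc_K^{PS}$ exists for every planar
compactum, and Luo, Yang and Yao \cite[Theorem A]{LYY18} then obtained the following
result. Our purpose is to give it a simple proof.

\begin{Thm}[\bf Invariance]\label{invariance}
Let $K\subset\Sph$ be a compactum, $f$ a non-constant rational function, and
$L=f^{-1}(K)$. Then $f(d)\in\Dc_K^{PS}$ for every $d\in\Dc_L^{PS}$. Moreover,
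$\Dc_L^{PS}$ consists exactly of the components of the sets $f^{-1}(e)$ with
$e\in\Dc_K^{PS}$.
\end{Thm}

In particular, if $K$ is the Julia set of $f$, then $d\mapsto f(d)$ is a factor of
$f|_K$ acting on the Peano model. Our argument uses very little about $f$ and proves
the next statement with no additional work. A \emph{closed surface} is a compact
connected $2$-manifold without boundary.

\begin{Thm}[\bf Open maps]\label{general}
Let $K$ and $L$ be compacta, each lying on a closed surface, and let $f:L\to K$ be an
open surjection with finite fibers. Then $\Dc_K^{PS}$ and $\Dc_L^{PS}$ exist, and both
conclusions of Theorem \ref{invariance} hold.
\end{Thm}

Three comments will place these theorems and their proof among the earlier work.

Firstly, the proof in \cite{LYY18} starts from the description of the atoms in
\cite{LLY} by the \emph{Sch\"onflies relation} $R_K$, which is defined through annuli
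crossed by infinitely many components. It characterizes the closure $\overline{R_K}$
by cutting annuli along arcs, extends the definition of $R_K$ to multiply connected
regions, and transports the fibers of $\overline{R_K}$ in both directions while avoiding
the critical points. The later version \cite{LYY22} treats branched coverings of the
sphere and keeps this plan. The proof below needs neither $R_K$ nor any result of those
three papers, and critical points play no part in it.

Secondly, Luo, Thuswaldner, Yao and Zhang \cite[Theorems 2.3 and 2.5]{LTYZ} have adapted
the Sch\"onflies relation to closed surfaces. They prove that the core decomposition
exists there, that branched coverings send atoms \emph{into} atoms, and that unbranched
coverings send atoms \emph{onto} atoms. They also raise the possibility of a more direct
existence proof. Theorem \ref{general} recovers their three statements and gives
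``onto'' for all branched coverings. When $f$ is a homeomorphism it says that the atoms
do not depend on the embedding \cite{LLY,LYY18}.

Thirdly, several ingredients are borrowed. Generating a closed equivalence by Hausdorff
limits is the method of \cite{BCO13}, where all limits of pairwise disjoint continua
are collapsed. We collapse a smaller family, the \emph{stray continua}. It includes the
limits of distinct components considered in \cite[Section 3]{LTYZ}, and it is an
intrinsic relative of the limits that define $R_K$. Lemma \ref{convergence} is a form of
the classical theorem on continua of convergence \cite[Chapter V]{Nadler92}. The
comparison of the sets $\pi_L(f^{-1}(x))$ in Section \ref{strategy} is taken from
\cite{LYY18}, and the use of $K_{3,3}$ as a basis for plane topology is familiar from
\cite{Thomassen92}. The simplification comes from the choice of the family and from
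Theorem \ref{collapse}. That one statement shows both that our decomposition is the
finest and that $f$ sends atoms into atoms.

Section \ref{strategy} lists the classical facts we use, states three auxiliary theorems,
and derives Theorems \ref{invariance} and \ref{general} from them. Sections
\ref{sec-collapse} to \ref{sec-core} prove the auxiliary theorems in order. Section
\ref{examples} has examples concerning the hypotheses.

\section{The Strategy to Prove Theorem A}\label{strategy}

Limits of compact sets are taken in the Hausdorff distance. We rely on the following
textbook facts; see \cite{Nadler92,Whyburn42} for (F1)--(F3) and \cite{MT01} for (F4).

\begin{itemize}
\item[(F1)] Every sequence of continua in a compactum has a subsequence converging to a
continuum. If $A_n\to A$ and $g$ is a map, then $g(A_n)\to g(A)$.

\item[(F2)] Each component of a compactum is the intersection of the clopen sets that
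contain it. If $A$ is a non-empty proper closed subset of a continuum $F$, then each
component of $A$ meets $\overline{F\setminus A}$ (boundary bumping).

\item[(F3)] The quotient of a compactum by a closed equivalence is a compactum, and the
components of the classes are again the classes of a closed equivalence (monotone-light
factorization). Under a \emph{monotone} map, that is, a surjection of compacta with
connected fibers, the pre-image of a continuum is a continuum.

\item[(F4)] The complete bipartite graph $K_{3,3}$ does not embed in the sphere. More
generally, by Euler's formula, $K_{3,m}$ does not embed in a closed surface $\Sigma$
when $m>6-2\chi(\Sigma)$.
\end{itemize}

We also need two properties of open maps. The second is due to Whyburn
\cite{Whyburn42}; for rational functions it is Beardon's lemma
\cite[Lemma 5.7.2]{Beardon91}.

\begin{lemma}\label{open}
Let $f:X\to Y$ be an open surjection of compacta.
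\begin{itemize}
\item[\rm(1)] If $y_n\to y$ then $f^{-1}(y_n)\to f^{-1}(y)$.
\item[\rm(2)] If $T\subset Y$ is a continuum, every component of $f^{-1}(T)$ is mapped
onto $T$. Hence, if $f$ has finite fibers, $f^{-1}(T)$ has finitely many components.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By openness, each neighborhood of a point of $f^{-1}(y)$ meets $f^{-1}(y_n)$ for
large $n$. By compactness, each neighborhood of $f^{-1}(y)$ contains $f^{-1}(y_n)$ for
large $n$.

(2) The restriction $f^{-1}(T)\to T$ is open and closed, so it maps every non-empty
clopen set onto $T$. Thus, given a component $Q$ and $t\in T$, every clopen set
containing $Q$ meets $f^{-1}(t)$. By (F2) and compactness, so does $Q$.
\end{proof}

The whole proof is organized around the following notion.

\begin{defi}
A continuum $C$ in a compactum $X$ is \emph{stray} if there are a closed neighborhood
$N$ of $C$ in $X$ and continua $C_n\subset N$, lying in pairwise distinct components of
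$N$, such that $C_n\to C$. We denote by $\sim_X$ the intersection of all closed
equivalences on $X$ under which each stray continuum lies in a single class, and by
$\pi_X:X\to X/\!\sim_X$ the projection.
\end{defi}

The fibers of a map into a metric space are the classes of a closed equivalence. Hence:
\begin{equation}\label{universal}
\text{\em a map from $X$ to a metric space that is constant on each stray continuum is constant on each class of $\sim_X$.}
\end{equation}

The first step is the only one that involves a surface.

\begin{main-theorem}\label{collapse}
Let $X$ be a compactum on a closed surface and $g:X\to Y$ a map into a Peano space.
Suppose that $g^{-1}(T)$ has finitely many components for every continuum $T\subset Y$.
Then $g$ is constant on each stray continuum of $X$.
\end{main-theorem}

The second step lifts stray continua.

\begin{main-theorem}\label{lift}
Let $g:X\to Y$ be a surjection of compacta and $C$ a stray continuum of $Y$.
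\begin{itemize}
\item[\rm(1)] If $g$ is monotone, then $C=g(C')$ for some stray continuum $C'$ of $X$.
\item[\rm(2)] If $g$ is open, then each $u\in g^{-1}(C)$ lies in a stray continuum $C'$
of $X$ with $g(C')=C$.
\end{itemize}
\end{main-theorem}

The third step identifies the atoms.

\begin{main-theorem}\label{core}
If $X$ is a compactum on a closed surface, then $\Dc_X^{PS}$ exists and consists of the
classes of $\sim_X$.
\end{main-theorem}

The main theorems follow from these three steps.

\begin{proof}[\bf Proof for Theorem \ref{general}]
By Theorem \ref{core} the atoms of $K$ and $L$ exist. They are the fibers of $\pi_K$
and $\pi_L$, which are monotone maps onto Peano spaces. Let $d$ be an atom of $L$.

\emph{The set $f(d)$ lies in an atom.} By (F3) and Lemma \ref{open}(2), the pre-image of
a continuum under $\pi_K\circ f$ has finitely many components. By Theorem \ref{collapse}
and \eqref{universal}, $\pi_K\circ f$ is constant on $d$. So $f(d)\subset e$ for an atom
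$e$ of $K$.

\emph{The set $f(d)$ is all of $e$.} For $x\in K$ put
\[
\Phi(x)=\pi_L\left(f^{-1}(x)\right).
\]
By Lemma \ref{open}(1) and (F1), $\Phi$ is continuous as a map into the space of
non-empty compact subsets of $L/\!\sim_L$. Let $x,y$ lie in a stray continuum of $K$.
By Theorem \ref{lift}(2), each $u\in f^{-1}(x)$ lies in a stray continuum of $L$ that
meets $f^{-1}(y)$, so $\pi_L(u)\in\Phi(y)$. Thus $\Phi(x)\subset\Phi(y)$, and by symmetry
$\Phi(x)=\Phi(y)$. By \eqref{universal}, $\Phi$ is constant on $e$. Now for $u\in d$ and
any $y\in e$ we have $\pi_L(u)\in\Phi(f(u))=\Phi(y)$, which says that $d$ meets
$f^{-1}(y)$. Hence $f(d)=e$.

Finally, let $e$ be any atom of $K$. We have shown that $f^{-1}(e)$ is a union of atoms
of $L$, each mapped onto $e$. As $f$ has finite fibers, there are finitely many of them.
Being disjoint continua, they are the components of $f^{-1}(e)$.
\end{proof}

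\begin{proof}[\bf Proof for Theorem \ref{invariance}]
A non-constant rational function is an open surjection of $\Sph$ with finite fibers.
Its restriction $L\to K$ has the same properties, because $f(U\cap L)=f(U)\cap K$ for
every $U\subset\Sph$. So Theorem \ref{general} applies.
\end{proof}

\section{Stray continua are collapsed in Peano spaces}\label{sec-collapse}

\begin{proof}[\bf Proof for Theorem \ref{collapse}]
Let $\Sigma$ be the surface containing $X$. Let $C$, $N$ and $C_n$ be as in the
definition of a stray continuum, and let $P_n$ be the component of $N$ containing $C_n$.
Suppose that $g(C)$ is not a point. We shall embed $K_{3,m}$ in $\Sigma$ for every $m$,
contrary to (F4). We pass to subsequences without changing notation, and $i,j$ range
over $\{1,2,3\}$.

\medskip
\emph{Step 1: three disjoint continua that meet every $C_n$.}
Since $g(C_n)\to g(C)$, we may assume that the diameters of the continua $g(C_n)$ are
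bounded away from zero. As $Y$ is a Peano space, we may then assume that they all lie in
one component $Y_0$ of $Y$, which also contains $g(C)$. Take three distinct points of
$g(C)$. By local connectedness they have pairwise disjoint neighborhoods $T_1,T_2,T_3$
in $Y_0$ that are continua. For large $n$ the set $C_n$ meets each $g^{-1}(T_j)$, and
$g^{-1}(T_j)$ has finitely many components. So we may assume that one component $F_j$
of $g^{-1}(T_j)$ meets every $C_n$. The continua $F_1,F_2,F_3\subset X$ are pairwise
disjoint.

\medskip
\emph{Step 2: three disks.}
The continuum $F_j$ meets distinct components of $N$, so $F_j\not\subset N$. Let
$A_{j,n}$ be a component of $F_j\cap N$ that meets $C_n$; then $A_{j,n}\subset P_n$.
By (F2), $A_{j,n}$ contains a point $a_{j,n}\in\overline{F_j\setminus N}$. We may assume
that $a_{j,n}\to a_j\in\overline{F_j\setminus N}$. Then $a_j\in F_j$, and $a_j\notin C$
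because $N$ is a neighborhood of $C$ in $X$. Choose pairwise disjoint closed disks
$B_j\subset\Sigma$ centered at $a_j$, so small that $B_j$ misses $C$ and misses $F_i$
for $i\ne j$. After discarding finitely many $n$ we have:
\begin{quote}
$C_n$ misses all three disks, while the continuum $C_n\cup A_{j,n}\subset P_n$ meets
$B_j$ and misses the other two.
\end{quote}

\emph{Step 3: the graph.}
Given $m$, choose pairwise disjoint open neighborhoods $U_1,\dots,U_m$ in $\Sigma$ of
the disjoint compact sets $P_1,\dots,P_m$. Fix $n\le m$ and a point $c_n\in C_n$. The
connected set $C_n\cup A_{j,n}$ lies in the open set $U_n\setminus\bigcup_{i\ne j}B_i$.
This open set therefore contains an arc $\gamma_j$ from $c_n$ to $B_j$, which we stop
at its first point $b_{j,n}$ in $B_j$.

The union $\gamma_1\cup\gamma_2$ contains an arc from $b_{1,n}$ to $b_{2,n}$. Follow
$\gamma_3$ from $b_{3,n}$ until it first meets that arc; this happens at a point outside
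the three disks. We obtain a simple triod in $U_n$ that meets the disks only in its end
points $b_{1,n},b_{2,n},b_{3,n}$. The $m$ triods are pairwise disjoint. Extending their
legs along radii of the disks to the centers $a_1,a_2,a_3$ gives a copy of $K_{3,m}$
in $\Sigma$.
\end{proof}

\section{Stray continua lift under monotone maps and open maps}\label{sec-lift}

\begin{proof}[\bf Proof for Theorem \ref{lift}]
Let $N$ and $C_n$ be as in the definition of a stray continuum. We choose continua
$C_n'\subset X$ with $g(C_n')=C_n$ as follows. In case (1), put $C_n'=g^{-1}(C_n)$. In
case (2), take $y_n\in C_n$ with $y_n\to g(u)$, and by Lemma \ref{open}(1) take
$u_n\in g^{-1}(y_n)$ with $u_n\to u$. Let $C_n'$ be the component of $g^{-1}(C_n)$
containing $u_n$; it is mapped onto $C_n$ by Lemma \ref{open}(2).

By (F1) a subsequence of $(C_n')$ converges to a continuum $C'$ with $g(C')=C$, and in
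case (2) we have $u\in C'$. The set $g^{-1}(N)$ is a closed neighborhood of $C'$. Each of
its components is mapped into one component of $N$, so the $C_n'$ lie in pairwise
distinct components of $g^{-1}(N)$. Thus $C'$ is stray.
\end{proof}

\section{Stray continua generate the core decomposition}\label{sec-core}

\begin{lemma}\label{convergence}
A compactum $Y$ that is not a Peano space has a non-degenerate stray continuum.
\end{lemma}

\begin{proof}
If infinitely many components of $Y$ have diameter greater than some $\epsilon>0$, take
$N=Y$ and the limit of a convergent sequence of distinct such components.

Otherwise some component $Y_0$ of $Y$ is not locally connected, so some open subset $V$
of $Y_0$ has a component $Q$ that is not open in $Y_0$. Choose $y\in Q$ and
$y_n\in Y_0\setminus Q$ with $y_n\to y$. Let $B$ and $N$ be the closed balls in $Y$ about
$y$ of radii $r$ and $2r$, where $r>0$ is so small that $N\cap Y_0\subset V$. The
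component of $N$ containing $y$ lies in $Q$, so it contains no $y_n$. Every other
component of $N$ is closed and omits $y$, so it contains $y_n$ for only finitely many
$n$. Hence we may assume that the $y_n$ lie in $B$ and in pairwise distinct components
of $N$. In particular $Y_0\not\subset B$.

Let $C_n$ be the component of $Y_0\cap B$ containing $y_n$. By (F2) it has a point at
distance $r$ from $y$. A subsequence of $(C_n)$ converges to a continuum $C\subset B$
that contains $y$ and a point at distance $r$ from $y$. Since $N$ is a neighborhood of
$B$, the continuum $C$ is stray.
\end{proof}

\begin{proof}[\bf Proof for Theorem \ref{core}]
By (F3), the components of the classes of $\sim_X$ are the classes of a closed
equivalence. Each stray continuum, being connected, lies in one of them. By minimality
this equivalence equals $\sim_X$, so $\pi_X$ is monotone.

If $X/\!\sim_X$ were not a Peano space, it would have a non-degenerate stray continuum
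by Lemma \ref{convergence}. By Theorem \ref{lift}(1) this would be the image under
$\pi_X$ of a stray continuum of $X$. But $\pi_X$ sends each stray continuum of $X$ to a
point. So $X/\!\sim_X$ is a Peano space.

Let $\Dc$ be any monotone decomposition of $X$ with Peano quotient. By (F3) its
projection satisfies the hypothesis of Theorem \ref{collapse}, so by \eqref{universal}
it is constant on each class of $\sim_X$. Thus these classes refine $\Dc$.
\end{proof}

\section{Examples and Remarks Related to Theorem \ref{invariance}}\label{examples}

The following examples show where the hypotheses are needed. Let $\mathcal{C}$ be the
middle-third Cantor set.

\begin{exam}
Finite fibers cannot be weakened to totally disconnected fibers in Theorem \ref{general}.
The projection $\mathcal{C}\times[0,1]\to[0,1]$ is open. Each segment
$\{t\}\times[0,1]$ is both a stray continuum and a component, so it is an atom. Its image
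is not an atom, since the atoms of $[0,1]$ are points.
\end{exam}

\begin{exam}
Openness cannot be dropped. Let $K=\mathcal{C}\times[0,1]$, and let $L$ be the union of
$K$ and $I=\{2\}\times[0,1]$. Let $f:L\to K$ be the identity on $K$ and translate $I$ onto
$\{0\}\times[0,1]$. Each fiber has at most two points. The points of $I$ are atoms of
$L$, but their images are not atoms of $K$.
\end{exam}

\begin{exam}
Theorem \ref{collapse} fails in $\mathbb{R}^3$. Consider the continuum
\[
X=\left(\mathcal{C}\times[0,1]^2\right)\cup\left([0,1]\times\{0\}\times[0,1]\right)
\cup\left([0,1]^2\times\{0\}\right),
\]
which is shown in \cite{LYY18} to have no core decomposition. The continuum
$\{0\}\times[\frac12,1]^2$ is stray, with $N=\mathcal{C}\times[\frac14,1]^2$. It is not
collapsed by the monotone map $(x_1,x_2,x_3)\mapsto(x_1,x_2)$ of $X$ onto the square.
\end{exam}

\begin{thebibliography}{99}

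\bibitem{Beardon91}
A.~F. Beardon, \emph{Iteration of Rational Functions}, Graduate Texts in Mathematics
132, Springer, 1991.

\bibitem{BCO11}
A.~Blokh, C.~Curry and L.~Oversteegen, Locally connected models for Julia sets,
\emph{Adv. Math.} 226 (2011), 1621--1661.

\bibitem{BCO13}
A.~Blokh, C.~Curry and L.~Oversteegen, Finitely Suslinian models for planar compacta
with applications to Julia sets, \emph{Proc. Amer. Math. Soc.} 141 (2013), 1437--1449.

\bibitem{Curry10}
C.~Curry, Irreducible Julia sets of rational functions, \emph{J. Difference Equ. Appl.}
16 (2010), 443--450.

\bibitem{LLY}
B.~Loridant, J.~Luo and Y.~Yang, A core decomposition of compact sets in the plane,
\emph{Adv. Math.} 343 (2019), 219--244.

\bibitem{LTYZ}
J.~Luo, J.~Thuswaldner, X.-T. Yao and S.~Zhang, Atoms of compacta on closed surfaces,
arXiv:2603.27054 (2026).

\bibitem{LYY18}
J.~Luo, Y.~Yang and X.-T. Yao, Peano model for planar compacta and a lemma by Beardon,
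arXiv:1803.09199 (2018).

\bibitem{LYY22}
J.~Luo, Y.~Yang and X.-T. Yao, A model for planar compacta and rational Julia sets,
arXiv:2209.03773 (2022).

\bibitem{MT01}
B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press,
2001.

\bibitem{Nadler92}
S.~B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{Thomassen92}
C.~Thomassen, The Jordan--Sch\"onflies theorem and the classification of surfaces,
\emph{Amer. Math. Monthly} 99 (1992), 116--130.

\bibitem{Whyburn42}
G.~T. Whyburn, \emph{Analytic Topology}, Amer. Math. Soc. Colloquium Publications 28,
1942.

\end{thebibliography}

\end{document}
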